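\documentclass[12pt]{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\mpc}{\mathbf{c}}
\newcommand{\cf}{\mathbf{1}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}
\title[Chow Forms and Natural Transformations]
{Chow Forms and Natural Transformations\\
of Constructible Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Kennedy, McCrory, and Yokura proved that a natural transformation from
constructible functions to rational homology, or to rational Chow groups,
is determined by its top-dimensional values on projective spaces.
We give a simpler proof, in which the theory of Galois coverings and their
quotients is replaced by the factorization of one polynomial.
\end{abstract}
\maketitle

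\section{Introduction}

The MacPherson-Schwartz-Chern class $\mpc$ sends constructible functions
to homology classes and commutes with pushforward \cite{macp}.
It still does so if we multiply its component of each dimension by a
constant, and one may ask whether every natural transformation arises in
this way \cite{yokura}.
With rational coefficients the answer is yes.
This follows from the main theorem of Kennedy, McCrory, and Yokura
\cite{kmy}: a natural transformation is zero if its value on each
projective space has no top-dimensional term.

We will give a more elementary proof of this theorem, for both singular
homology and Chow groups.
The only earlier proof we know, that of \cite{kmy}, normalizes a variety
in a Galois extension of the function field of $\PP^n$.
It applies Zariski's Main Theorem twice to identify $\PP^n$ with a quotient
variety, and then needs the homology of this quotient, obtained by
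triangulating the quotient map, together with the corresponding theorem
for Chow groups.
We need none of these steps, nor the preliminary calculation with the
coordinate strata of $\PP^n$.
Instead we factor the Chow form of a fiber of a finite map $X\to\PP^n$
into linear forms, and take a sum over the factors.
As in \cite{kmy}, no singularities are resolved.

Our debts are of two kinds.
First, the induction on dimension, the squaring map, and the comparison
of $X$ with $\PP^n$ through a common finite cover all come from
\cite{kmy}, whose authors point in turn to an argument of Landman in
\cite{fulton}.
Our cover is in fact birational to theirs, although we make no use of this.
Second, our tools are classical.
Chow forms are those of \cite{chow}.
Summing over fibers in a topological abelian group is a known way
\cite{ap} to obtain Smith's transfer for ramified coverings \cite{smith};
see also \cite{fm}.
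Splitting a finite correspondence into morphisms on a cover is familiar
from \cite{sv}.

\section{The functors}

Varieties are complex, projective, and irreducible, and subvarieties are
closed.
The group $\CC(X)$ of {\em constructible functions} is generated by the
characteristic functions $\cf_V$ of the subvarieties of $X$.
(Since each generator is pushed forward from an irreducible $V$, our
results remain true if reducible $X$ are admitted.)
A morphism $g$ acts by $(g_*\cf_V)(y)=\chi(g^{-1}(y)\cap V)$.
Thus on a finite fiber $g_*$ simply adds up the values of a function.
If $g\colon V\to W$ is a surjective morphism of varieties of the same
dimension, its general fiber consists of $\deg g$ points.

Let $\HH$ denote either of the following functors.
We recall one standard fact about each.
\begin{itemize}
\item {\bf Singular homology $H_*\otimes\Q$.}
For each $k$ there is a topological abelian group $K$, an
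Eilenberg-Mac\,Lane space, such that $H^k(Y;\Q)$ is naturally the group of
homotopy classes of maps $Y\to K$ under pointwise addition
\cite{milnor}, \cite[Thm.~4.57]{hatcher}.
Here $Y$ is any finite CW complex, for instance a variety.
\item {\bf Chow groups $A_*\otimes\Q$.}
If $g\colon V\to W$ is finite and surjective, and $r$ is a nonzero
rational function on $W$, then $g_*\dv(r\circ g)=(\deg g)\dv(r)$ as cycles
\cite[Prop.~1.4]{int}.
\end{itemize}
In both cases the classes $[\PP^0],\dots,[\PP^n]$ of coordinate subspaces
form a basis of $\HH(\PP^n)$.
For a natural transformation $\sigma\colon\CC\to\HH$ of functors to
abelian groups, we write $\sigma(X)$ for the element $\sigma(\cf_X)$ of
$\HH(X)$.

\section{Projective spaces}

\begin{lemma}
\label{degree}
Suppose that $\sigma(Y)=0$ whenever $\dim Y<n$. Then
\begin{equation}
\label{deg}
g_*\sigma(V)=(\deg g)\,\sigma(W)
\end{equation}
for every surjective morphism $g\colon V\to W$ of $n$-dimensional
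varieties, and $\sigma(\PP^n)$ is a multiple of $[\PP^n]$.
\end{lemma}

\begin{proof}
The function $g_*\cf_V-(\deg g)\cf_W$ vanishes at a general point, so it
is a combination of functions $\cf_Y$ with $\dim Y<n$.
Naturality for the inclusions $Y\subset W$ shows that $\sigma$ kills it.
This gives \eqref{deg}.

Now let $g\colon\PP^n\to\PP^n$ square each coordinate.
Then $g_*[\PP^k]=2^k[\PP^k]$ for every $k$, while
$g_*\sigma(\PP^n)=2^n\sigma(\PP^n)$ by \eqref{deg}.
So only $[\PP^n]$ can occur in $\sigma(\PP^n)$.
\end{proof}

\section{Chow forms}

Let $X\subset\PP^N$ be a variety of dimension $n<N$, and let
$f\colon X\to\PP^n$ be a finite surjective morphism, such as a general
linear projection.

\begin{lemma}
\label{factor}
There are a variety $Z$ and finite surjective morphisms
$q\colon Z\to\PP^n$ and $p_1,\dots,p_d\colon Z\to X$, with $d\ge1$ and
$f\circ p_i=q$, such that the list $p_1(z),\dots,p_d(z)$ is determined up
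to order by $q(z)$.
\end{lemma}

\begin{proof}
Let $\check\PP^N$ be the projective space of linear forms $\ell$ on
$\PP^N$.
The pairs $(x,\ell)\in X\times\check\PP^N$ with $\ell(x)=0$ form a
$\PP^{N-1}$-bundle over $X$.
Its image under the finite map $f\times\mathrm{id}$ is a subvariety of
codimension one in $\PP^n\times\check\PP^N$, hence the zero set of a single
bihomogeneous polynomial $R(y,\ell)$ \cite[Ch.~I, \S6]{shaf}.
Let $d$ be the degree of $R$ in $\ell$.

For each fixed $y$, the form $R(y,\ell)$ vanishes exactly when $\ell$
vanishes at some point of the nonempty finite set $f^{-1}(y)$.
So $d\ge1$, and by the Nullstellensatz
\begin{equation}
\label{form}
R(y,\ell)=c\,\ell(x_1)\cdots\ell(x_d)\qquad\text{for all }\ell,
\end{equation}
with $c\ne0$ and $x_i\in f^{-1}(y)$.
By unique factorization, $y$ determines the list $x_1,\dots,x_d$ up to
order.

Proportionality of two forms is a closed condition.
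Thus the points $(y,x_1,\dots,x_d)$ satisfying \eqref{form} for some $c$
make up a Zariski closed subset of $\PP^n\times X^d$, which maps onto
$\PP^n$ with finite fibers.
Let $Z$ be a component mapping onto $\PP^n$, and let $q,p_1,\dots,p_d$ be
its projections.
Since $f\circ p_i=q$, each $p_i$ is finite, and since $\dim Z=n$ it is
surjective.
\end{proof}

\begin{lemma}
\label{sum}
If $a\in\HH(Z)$ and $q_*a=0$, then $\sum_i p_{i*}a=0$.
\end{lemma}

\begin{proof}
We may assume that $a$ is homogeneous, of degree $k$.

{\em Singular homology.}
Represent a class in $H^k(X;\Q)$ by a map $u\colon X\to K$.
Since $K$ is abelian, $\sum_i u\circ p_i$ is constant on the fibers of $q$,
and so equals $v\circ q$ for some $v\colon\PP^n\to K$.
The map $v$ is continuous because $q$ is a closed surjection.
Therefore
\begin{equation*}
\Big\langle u,\sum_i p_{i*}a\Big\rangle
=\langle v\circ q,\,a\rangle=\langle v,\,q_*a\rangle=0.
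\end{equation*}
As $u$ is arbitrary, $\sum_i p_{i*}a=0$.

{\em Chow groups.}
Represent $a$ by a $k$-cycle $\alpha$ with rational coefficients.
Then $q_*\alpha=\sum_j b_j\dv(r_j)$, where $b_j\in\Q$ and $r_j$ is a
rational function on a $(k+1)$-dimensional subvariety $W_j$ of $\PP^n$.
Choose a subvariety $V_j$ of $Z$ mapping onto $W_j$, say with degree $e_j$.
After subtracting $\sum_j (b_j/e_j)\dv(r_j\circ q|_{V_j})$ from $\alpha$,
we have $q_*\alpha=0$ as a cycle.

It remains to count points.
Write $\alpha=\sum a_V[V]$ and put $\varphi=\sum a_V\cf_V$.
For any finite morphism $g$ from $Z$, the coefficient in $g_*\alpha$ of a
$k$-dimensional subvariety is the value of $g_*\varphi$ at a general point
of that subvariety.
A point $x\in X$ occurs in the list $p_1(z),\dots,p_d(z)$ a fixed number
$m(x)$ of times if $q(z)=f(x)$, and otherwise not at all. Hence
\begin{equation*}
\sum_i(p_{i*}\varphi)(x)=m(x)\,(q_*\varphi)(f(x)).
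\end{equation*}
Take for $x$ a general point of a $k$-dimensional subvariety $W\subset X$.
The left side is the coefficient of $W$ in $\sum_i p_{i*}\alpha$.
The right side is $m(x)$ times the coefficient of $f(W)$ in $q_*\alpha$,
which is zero.
\end{proof}

\section{The natural transformations}

\begin{theorem}[Kennedy-McCrory-Yokura]
\label{main}
Let $\sigma$ be a natural transformation from $\CC$ to $H_*\otimes\Q$ or
to $A_*\otimes\Q$.
If the coefficient of $[\PP^n]$ in $\sigma(\PP^n)$ is zero for every
$n\ge0$, then $\sigma=0$.
\end{theorem}

\begin{corollary}
Every natural transformation $\tau$ from $\CC$ to $H_*\otimes\Q$ or to
$A_*\otimes\Q$ has the form $\sum_{i\ge0}t_i\mpc_i$ with $t_i\in\Q$.
\end{corollary}

Here $\mpc$ is MacPherson's natural transformation, for which
$\mpc(X)=c(TX)\frown[X]$ when $X$ is nonsingular
\cite{macp}, \cite[Example~19.1.7]{int}.
Its component $\mpc_i$ of complex dimension $i$ vanishes on $\CC(X)$ for
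$i>\dim X$, so the sum makes sense.

\begin{proof}[Proof of corollary]
Let $t_n$ be the coefficient of $[\PP^n]$ in $\tau(\PP^n)$.
The corresponding coefficient for $\mpc$ is $1$, so
$\tau-\sum t_i\mpc_i$ satisfies the hypothesis of the theorem.
\end{proof}

\begin{proof}[Proof of theorem]
By naturality for inclusions, it is enough to prove that $\sigma(X)=0$ for
every variety $X$.
Let $n=\dim X$, and assume this known in all smaller dimensions
(an empty assumption if $n=0$).
Lemma~\ref{degree} and the hypothesis give $\sigma(\PP^n)=0$.
With $Z$ as in Lemma~\ref{factor}, formula \eqref{deg} gives
$q_*\sigma(Z)=0$.
By Lemma~\ref{sum} and \eqref{deg} again,
\begin{equation*}
0=\sum_i p_{i*}\sigma(Z)=\Big(\sum_i\deg p_i\Big)\,\sigma(X).
\end{equation*}
The integer in parentheses is positive, and we may divide by it.
\end{proof}

The extension to compact algebraic varieties noted in \cite{kmy} follows
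from the same induction.
Lemma~\ref{degree} holds in that category with the same proof.
For compact $X$, Chow's lemma supplies a birational morphism
$g\colon X'\to X$ with $X'$ projective; the argument above gives
$\sigma(X')=0$, and then $\sigma(X)=g_*\sigma(X')=0$.
Because we divide by degrees, our proof does not settle the conjecture of
\cite{kmy} that the theorem holds with integer coefficients.

\end{document}
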